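\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\mon}{\mathsf{m}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ps}{ps}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Abelian Dyck paths and principal specializations]{Chromatic symmetric functions of abelian Dyck paths and principal specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{chromatic symmetric functions, abelian Dyck paths, principal specialization, $q$-rook numbers, $q$-hit numbers}

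\begin{document}

\begin{abstract}
An identity of Guay-Paquet writes the chromatic quasisymmetric function of an abelian Dyck path as a combination of those of rectangular shapes, with $q$-hit numbers as coefficients. We give a short and self-contained proof. In the abelian case the function is determined by its principal specializations, and coloring the vertices one at a time shows that these are the Garsia--Remmel rook products. The same specializations also give the Abreu--Nigro expansion in the elementary basis.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ on the vertices $1,\dots,N$, the Shareshian--Wachs refinement \cite{SW} of Stanley's chromatic symmetric function \cite{St} is
\[
X_G(\mathbf x,q)=\sum_{\kappa} q^{\asc(\kappa)}\,x_{\kappa(1)}\cdots x_{\kappa(N)} .
\]
Here $\kappa$ runs over the proper colorings of $G$ by positive integers, and $\asc(\kappa)$ counts the edges $uv$ with $u<v$ and $\kappa(u)<\kappa(v)$.

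When $G$ comes from a Dyck path, this function is symmetric. Its positivity in the elementary basis was conjectured by Stanley--Stembridge \cite{StSt} for $q=1$ and by Shareshian--Wachs in general. Hikita \cite{Hi} proved the first conjecture, and a proof of the second is announced in \cite{OA}. The case of \emph{abelian} paths was settled earlier \cite{AN,CH,HP}, and there the function has exact descriptions in terms of $q$-rook theory.

An abelian path is encoded by a partition $\lambda$ inside a board with $n$ rows and $m$ columns. Put $N=m+n$. The graph $G(\lambda)$ is the complete graph on $1,\dots,N$ with the edge $\{j,\,N+1-i\}$ removed for each cell $(i,j)$ of $\lambda$. We write $X_\lambda=X_{G(\lambda)}(\mathbf x,q)$, and $m^j$ for the partition with $j$ parts equal to $m$. We use the notation
\[
[x]=\frac{1-q^x}{1-q},\qquad [x]_k=[x][x-1]\cdots[x-k+1],\qquad [k]!=[k]_k,\qquad \qbinom{x}{k}=\frac{[x]_k}{[k]!}.
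\]
The $q$-hit numbers $H^{m,n}_j(\lambda)$ and $H^M_j(\lambda)=H^{M,M}_j(\lambda)$ are recalled in Section~\ref{sec:rook}.

\begin{theorem}[Abreu--Nigro \cite{AN}]\label{thm:AN}
If $n\le m$ and $\lambda$ is a partition with $k$ nonzero parts in the $n\times m$ board, then
\[
X_\lambda=[k]!\,H_k^{N-k}(\lambda)\,e_{N-k,k}+\sum_{j=0}^{k-1}q^j\,[j]!\,[N-2j]\,H_j^{N-j-1}(\lambda)\,e_{N-j,j}.
\]
\end{theorem}

This is often stated with the hypothesis $k\le\lambda_1$ in place of $n\le m$. That version is included, since $G(\lambda)$ depends only on $\lambda$ and $N$, and we may then use the $k\times(N-k)$ board. Our main subject is the following identity.

\begin{theorem}[Guay-Paquet \cite{GP}]\label{thm:GP}
If $n\le m$ and $\lambda$ is a partition in the $n\times m$ board, then
\[
X_\lambda=\frac{1}{[m]_n}\sum_{j=0}^n H_j^{m,n}(\lambda)\,X_{m^j}.
\]
\end{theorem}

Guay-Paquet's unpublished argument uses the modular relation. Colmenarejo--Morales--Panova \cite{CMP0,CMP} gave the first published proof, by an induction on the number of variables that leads to three new $q$-rook identities, and they derived Theorem~\ref{thm:AN} from it. Lee--Soh \cite{LS} check an explicit formula for the coefficients against the modular relation. Nadeau--Tewari \cite{NT} combine that relation with the PBW basis of a down-up algebra, the $q$-Klyachko algebra and remixed Eulerian numbers. Basu--Bhattacharya \cite{BB} identify the $q$-Whittaker coefficients of the associated LLT polynomial with $q$-rook numbers, using a tableau formula from \cite{GMRWW}.

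Our \textbf{main result} is a proof of Theorem~\ref{thm:GP} that needs none of these tools (Section~\ref{sec:GP}). No color occurs three times in $G(\lambda)$, so $X_\lambda$ is determined by its values at $(q^{r-1},\dots,q,1)$. These values are linear in the $q$-rook numbers, and the $q$-hit numbers are the coefficients that express the $q$-rook numbers of $\lambda$ through those of rectangles. Our \textbf{second result} is a direct derivation of Theorem~\ref{thm:AN} from the same values (Section~\ref{sec:AN}).

The closest earlier work is \cite{BB}, which also passes through a linear dependence of $X_\lambda$ on the $q$-rook numbers, and Haglund--Oh--Yoo \cite{HOY}. The latter evaluate the principal specialization for every Dyck path by plethysm, and recognize it as a rook product. For $q=1$, the link between chromatic and rook polynomials goes back to Goldman--Joichi--White \cite{GJW}. Our contribution is the observation that in the abelian case the specialization loses no information, so that both theorems follow from it. We reprove the known facts that enter the proof of Theorem~\ref{thm:GP}, as each takes only a few lines.

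\section{Background on $q$-rook and $q$-hit numbers}\label{sec:rook}

Throughout, $n\le m$, scalars lie in $\mathbb Q(q)$, partitions are drawn with the longest row on top, and $\lambda_i=0$ for $i>\ell(\lambda)$.

\subsection{$q$-rook numbers}

\begin{definition}[Garsia--Remmel \cite{GR}]
In a placement $p$ of non-attacking rooks on $\lambda$, let each rook cancel its own cell, the cells above it and the cells to its left. Let $\inv(p)$ count the cells of $\lambda$ that survive. Then $R_i(\lambda)=\sum_p q^{\inv(p)}$, summed over the placements of $i$ rooks. We set
\[
\rho_i(\lambda)=q^{-|\lambda|}R_i(\lambda).
\]
\end{definition}

Suppose that $\lambda$ consists of a top row of length $a$ above a partition $\mu$. A placement of $i$ rooks on $\mu$ leaves $a-i$ cells of the top row uncancelled. Leaving that row empty has weight $q^{a-i}$, and the ways to put a rook in it have total weight $[a-i]$. So for any $y_0,y_1,\dots$,
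\begin{equation}\label{eq:row}
\sum_i R_i(\lambda)\,y_i=\sum_i R_i(\mu)\,\bigl(q^{a-i}y_i+[a-i]\,y_{i+1}\bigr).
\end{equation}

\begin{proposition}[Garsia--Remmel \cite{GR}]\label{prop:GR}
For $M\ge\ell(\lambda)$,
\[
\sum_i R_i(\lambda)\,[x]_{M-i}=\prod_{i=1}^M[x+\lambda_i+i-M].
\]
\end{proposition}

\begin{proof}
Take $y_i=[x]_{M-i}$ in \eqref{eq:row}. The parenthesis becomes $[x+\lambda_1+1-M]\,[x]_{M-1-i}$, and the claim follows by induction on $M$.
\end{proof}

\subsection{$q$-hit numbers}

We use the definition of \cite{CMP0,CMP}, which is based on \cite{LM}. Write $(t;q)_i=\prod_{s=0}^{i-1}(1-tq^s)$.

\begin{definition}\label{def:hit}
The $q$-hit numbers of a partition $\lambda$ in the $n\times m$ board are given by
\[
\sum_{j=0}^n H_j^{m,n}(\lambda)\,t^j=\frac{q^{-|\lambda|}}{[m-n]!}\sum_{i=0}^n R_i(\lambda)\,[m-i]!\,(-1)^i q^{mi-\binom i2}(t;q)_i .
\]
\end{definition}

In particular, $H_j^{m,n}(\lambda)=0$ for $j>\ell(\lambda)$.

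\begin{lemma}\label{lem:rect}
For every $\lambda$ in the $n\times m$ board and every $i$,
\[
\rho_i(\lambda)=\frac1{[m]_n}\sum_{j=0}^n H_j^{m,n}(\lambda)\,\rho_i(m^j).
\]
\end{lemma}

\begin{proof}
After division by $[m]_n$, Definition~\ref{def:hit} reads
\[
P_\lambda:=\frac1{[m]_n}\sum_{j=0}^n H_j^{m,n}(\lambda)\,t^j=\sum_{i=0}^n\rho_i(\lambda)\,u_i,
\qquad\text{where}\quad u_i=\frac{q^{mi}}{[m]_i}\prod_{s=0}^{i-1}(t-q^{-s}).
\]
For $i<n$ we have $q^{m-i}u_i+[m-i]\,u_{i+1}=q^m\,t\,u_i$. Hence \eqref{eq:row} with $a=m$ gives $P_{m^j}=t\,P_{m^{j-1}}$ for $1\le j\le n$, and so $P_{m^j}=t^j$. Therefore
\[
P_\lambda=\frac1{[m]_n}\sum_{j=0}^n H_j^{m,n}(\lambda)\,P_{m^j}.
\]
The $u_i$ have distinct degrees in $t$, so we may compare the coefficients of $u_i$.
\end{proof}

\section{The $q$-hit identity of Guay-Paquet}\label{sec:GP}

For $r\ge0$, the \emph{principal specialization} $\ps_r$ is the substitution $x_c=q^{r-c}$ for $c\le r$ and $x_c=0$ for $c>r$. An example shows what it does to Theorem~\ref{thm:GP}.

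\begin{example}
For $\lambda=(2,1)$ in the $2\times3$ board, the $q$-hit numbers are $1$, $2q+2q^2$ and $q^3$. The specializations of $X_\lambda$, $X_{3^0}$, $X_{3^1}$ and $X_{3^2}$ are
\[
q^7[r]_3[r-2]^2,\qquad q^{10}[r]_5,\qquad q^7[r]_4[r-1],\qquad q^4[r]_3[r]_2 .
\]
After cancelling $q^7[r]_3$, the theorem becomes the following identity between quadratics in $q^r$:
\[
[3][2]\,[r-2]^2=q^3[r-3][r-4]+(2q+2q^2)[r-1][r-3]+[r][r-1].
\]
\end{example}

We use two features of $G(\lambda)$, both immediate from its definition.
\begin{enumerate}
\item[(G1)] The sets $A=\{1,\dots,m\}$ and $B=\{m+1,\dots,N\}$ are cliques. In particular, a proper coloring uses each color at most twice.
\item[(G2)] The smaller neighbors of the vertex $v=N+1-i$ are $\lambda_i+1,\dots,v-1$. They form a clique, of size $a_v=N-i-\lambda_i$.
\end{enumerate}

The first lemma is a special case of \cite[Theorem 4.5]{SW}, and we follow the proof given there.

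\begin{lemma}[Shareshian--Wachs]\label{lem:sym}
The function $X_\lambda$ is symmetric.
\end{lemma}

\begin{proof}
Fix $c$. Given a proper coloring, let $K$ be the set of vertices colored $c$ or $c+1$. Recoloring $K$ with these two colors affects only the ascents inside $K$. We give an involution that preserves $\asc$ and exchanges the multiplicities of $c$ and $c+1$.

If the multiplicities are equal, do nothing. If one of them is zero, then $K$ has no edges, and we exchange the two colors. Otherwise $K=\{u<v<w\}$ by (G1), and $K$ contains an edge. Since $K$ is not a triangle, (G2) shows that $uw$ is not an edge. If $K$ has only one edge, change the color of its isolated vertex. If $K$ is the path $u,v,w$, exchange the two colors; there is one ascent in $K$ before and after.
\end{proof}

The product in the next lemma appears in \cite[\S2.3]{HOY}. We obtain it from the usual count of the colorings of a chordal graph.

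\begin{lemma}\label{lem:ps}
For all $r\ge0$,
\[
\ps_r X_\lambda=\prod_{v=1}^N q^{a_v}[r-a_v]=q^{\binom N2}\sum_{i=0}^n\rho_i(\lambda)\,[r]_{N-i}.
\]
\end{lemma}

\begin{proof}
Color the vertices $1,2,\dots,N$ in this order, using the colors $1,\dots,r$. When we reach $v$, its smaller neighbors carry $a_v$ distinct colors by (G2). Call these colors \emph{taken} and the other $r-a_v$ colors \emph{free}. Giving $v$ the free color $c$ contributes $x_c=q^{r-c}$ and one ascent for each taken color below $c$. The exponent of $q$ is thus
\[
(r-c)+\#\{\text{taken colors}<c\}=a_v+\#\{\text{free colors}>c\}.
\]
Summing over the free colors gives $q^{a_v}[r-a_v]$, whatever the earlier choices were. This proves the first equality. The second is Proposition~\ref{prop:GR} with $M=N$, together with $\sum_v a_v=\binom N2-|\lambda|$.
\end{proof}

\begin{lemma}\label{lem:inj}
Let $f$ be a homogeneous symmetric function of degree $N$ in which no variable has exponent greater than $2$. If $\ps_r f=0$ for all $r$, then $f=0$.
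\end{lemma}

\begin{proof}
Write $f=\sum_i b_i\,\mon_{2^i1^{N-2i}}$ in the monomial basis. If $f\neq0$, take the largest $i$ with $b_i\ne0$ and put $r=N-i$. The terms of smaller index need more than $r$ variables, so $\ps_r$ kills them. Hence $\ps_r f$ is $b_i$ times a nonempty sum of powers of $q$, which is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GP}]
Let $f$ be the left side minus the right side. By Lemmas~\ref{lem:ps} and~\ref{lem:rect},
\[
\ps_r f=q^{\binom N2}\sum_{i=0}^n[r]_{N-i}\Bigl(\rho_i(\lambda)-\frac1{[m]_n}\sum_{j=0}^nH_j^{m,n}(\lambda)\,\rho_i(m^j)\Bigr)=0
\]
for all $r$. By Lemma~\ref{lem:sym} and (G1), Lemma~\ref{lem:inj} applies to $f$. Hence $f=0$.
\end{proof}

The proof is now complete. We end the section with a refinement, not needed elsewhere, showing that the method also reaches the local form of the identity. For sets of colors $S,T$ of sizes $m,n$, let $W_\lambda(S,T)=\sum q^{\asc(\kappa)}$, summed over the proper colorings of $G(\lambda)$ with $\kappa(A)=S$ and $\kappa(B)=T$.

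\begin{proposition}\label{prop:local}
For all such $S$ and $T$,
\[
W_\lambda(S,T)=\frac1{[m]_n}\sum_{j=0}^nH_j^{m,n}(\lambda)\,W_{m^j}(S,T).
\]
\end{proposition}

\begin{proof}
Let $\tau$ be the transposition of $c$ and $c+1$. The involution of Lemma~\ref{lem:sym} gives $W_\lambda(S,T)=W_\lambda(\tau S,\tau T)$, except when one of the two colors lies in $S\setminus T$ and the other in $T\setminus S$.

Suppose that $c\in S\setminus T$ and $c+1\in T\setminus S$, and let $u\in A$ and $w\in B$ carry these colors. Exchanging their colors removes one ascent if $uw$ is an edge, and leaves $\asc$ unchanged otherwise. The colorings in which $uw$ is not an edge have total weight $W_\lambda(S,\tau T)$, as we see by giving $w$ the color $c$. Thus
\[
W_\lambda(S,T)=q\,W_\lambda(\tau S,\tau T)+(1-q)\,W_\lambda(S,\tau T),\qquad\text{where } |S\cup\tau T|=|S\cup T|-1 .
\]

These relations do not depend on $\lambda$, so they also hold for the difference $D(S,T)$ of the two sides of the proposition. Suppose that $D(S_0,T_0)\neq0$, with $r=|S_0\cup T_0|$ minimal. The pairs with $|S\cup T|=r$ form a single orbit under the transpositions $\tau$, and by minimality each $\tau$ multiplies $D$ on this orbit by $1$, $q$ or $q^{-1}$. With $f$ as in the previous proof, it follows that
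\[
\ps_r f=\sum_{S,T\subseteq\{1,\dots,r\}}D(S,T)\prod_{c\in S}q^{r-c}\prod_{c\in T}q^{r-c}
\]
is $D(S_0,T_0)$ times a nonempty sum of powers of $q$. This contradicts $\ps_r f=0$.
\end{proof}

\begin{remark}
Let $G(\lambda)$ be an induced subgraph of a larger ordered graph, in which $A$ and $B$ are intervals. Suppose that every other vertex is adjacent to all or none of $A$, and to all or none of $B$. Once the other vertices are colored, the constraints and the ascents on the edges leaving $A\cup B$ depend only on $(S,T)$. So Theorem~\ref{thm:GP} holds for the larger graph as well, with $\lambda$ replaced by $m^j$ between $A$ and $B$. Compare the statement for abelian subpaths in \cite[Theorem 1.1]{NT}.
\end{remark}

\section{The expansion of Abreu--Nigro in the elementary basis}\label{sec:AN}

We expand the polynomial
\[
F(r)=q^{-\binom N2}\ps_rX_\lambda=\sum_i\rho_i(\lambda)\,[r]_{N-i}
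\]
in two ways and compare coefficients. The first expansion is a form of the classical $q$-hit expansion of a rook product \cite{GR}.

\begin{lemma}\label{lem:square}
Let $0\le d\le n$ and $M=N-d$. Then
\begin{equation}\label{eq:F1}
F(r)=[r]_d\sum_{s=0}^M q^{-Ms}H_s^M(\lambda)\qbinom{r-d+s}{M}.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=r-d$, so that $F(r)=[r]_d\sum_i\rho_i(\lambda)[x]_{M-i}$. Since $M\ge m\ge n$, we can apply Lemma~\ref{lem:rect} in the $M\times M$ board. It remains to note that $\sum_i\rho_i(M^s)[x]_{M-i}=q^{-Ms}[x+s]_M$ by Proposition~\ref{prop:GR}.
\end{proof}

\begin{lemma}\label{lem:tri}
Every polynomial $g$ of degree at most $M$ in $q^x$ can be written uniquely as $g(x)=\sum_{s=0}^M\gamma_s\qbinom{x+s}{M}$. Moreover, for $0\le j\le M$:
\begin{enumerate}
\item[(a)] if $g$ vanishes at $x=0,1,\dots,M-j-1$, then $\gamma_j=g(M-j)$;
\item[(b)] if $g$ vanishes at $x=-1,-2,\dots,-j-1$, then $\gamma_j=0$.
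\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $x$, the binomial $\qbinom{x+s}{M}$ is zero exactly when $-s\le x<M-s$, and it equals $1$ at $x=M-s$. Evaluating at $x=0,1,\dots,M$ therefore gives a unitriangular system for $\gamma_M,\gamma_{M-1},\dots,\gamma_0$. This proves the first claim and (a). Evaluating at $x=-1,-2,\dots$ gives a triangular system with nonzero diagonal for $\gamma_0,\gamma_1,\dots$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AN}]
A repeated color must occur on one of the last $k$ vertices, so $X_\lambda$ involves only the $\mon_{2^i1^{N-2i}}$ with $i\le k$. The functions $e_{N-i,i}$ with $i\le k$ are unitriangular in these. Hence $X_\lambda=\sum_{i=0}^kc_i\,e_{N-i,i}$ for some scalars $c_i$. The $q$-binomial theorem gives $\ps_re_i=q^{\binom i2}\qbinom ri$, so
\begin{equation}\label{eq:F2}
F(r)=\sum_{i=0}^kc_i\,q^{-i(N-i)}\qbinom ri\qbinom r{N-i}.
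\end{equation}
This holds for all $r\ge0$, and hence as an identity of polynomials in $q^r$.

To find $c_k$, set $r=N-k$ and take $d=k$. Only the term $i=k$ survives in \eqref{eq:F2}. Only the term $s=k$ survives in \eqref{eq:F1}, because the binomial vanishes for $s<k$ and the $q$-hit number vanishes for $s>k$. Thus $c_k\qbinom{N-k}{k}=[N-k]_k\,H_k^{N-k}(\lambda)$, that is, $c_k=[k]!\,H_k^{N-k}(\lambda)$.

Now let $j<k$. Take $d=j+1$, $M=N-j-1$ and $x=r-j-1$. Dividing \eqref{eq:F1} and \eqref{eq:F2} by $[r]_{j+1}$ gives
\[
\sum_{s=0}^Mq^{-Ms}H_s^M(\lambda)\qbinom{x+s}M=\sum_{i=0}^kc_i\,q^{-i(N-i)}g_i(x),
\qquad g_i(x)=\frac{[x+j+1]_i\,[x]_{M-i}}{[i]!\,[N-i]!}.
\]
We extract the coefficient of $\qbinom{x+j}{M}$ in each $g_i$. For $i>j$, the factor $[x+j+1]_i$ makes it zero, by Lemma~\ref{lem:tri}(b). For $i\le j$, the factor $[x]_{M-i}$ makes it equal to $g_i(M-j)$, by Lemma~\ref{lem:tri}(a). This value is zero for $i<j$, while
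\[
g_j(M-j)=\frac{[N-j]_j\,[N-2j-1]!}{[j]!\,[N-j]!}=\frac1{[j]!\,[N-2j]}.
\]
Since $j(N-j)-Mj=j$, we conclude that $c_j=q^j\,[j]!\,[N-2j]\,H_j^{N-j-1}(\lambda)$.
\end{proof}

\section{Open problems}

Colmenarejo--Morales--Panova \cite{CMP0} ask for a bijective proof of Theorem~\ref{thm:GP}. Our argument does not give one, since Lemma~\ref{lem:inj} is linear algebra. Proposition~\ref{prop:local} suggests looking for a bijection that preserves the set of colors on each clique.

The product in Lemma~\ref{lem:ps} is valid for every Dyck path, but in general it does not determine the function. For example, two disjoint edges have the same principal specializations as a three-vertex path together with an isolated vertex. Is there a finer specialization, still computable one vertex at a time, that determines $X_G$ for the Dyck paths whose graph is a union of three cliques?

\begin{thebibliography}{99}

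\bibitem{AN} A.~Abreu and A.~Nigro, \emph{Chromatic symmetric functions from the modular law}, J. Combin. Theory Ser. A \textbf{180} (2021), 105407.

\bibitem{BB} T.~Basu and A.~Bhattacharya, \emph{A tableaux formula for $q$-rook numbers}, arXiv:2507.00766.

\bibitem{CH} S.~Cho and J.~Huh, \emph{On $e$-positivity and $e$-unimodality of chromatic quasisymmetric functions}, SIAM J. Discrete Math. \textbf{33} (2019).

\bibitem{CMP0} L.~Colmenarejo, A.~H. Morales and G.~Panova, \emph{Chromatic symmetric functions of Dyck paths and $q$-rook theory} (extended abstract), S\'em. Lothar. Combin. \textbf{85B} (2021), Art.~65; arXiv:2012.00913.

\bibitem{CMP} L.~Colmenarejo, A.~H. Morales and G.~Panova, \emph{Chromatic symmetric functions of Dyck paths and $q$-rook theory}, European J. Combin. \textbf{107} (2023), 103595.

\bibitem{GR} A.~M. Garsia and J.~B. Remmel, \emph{$Q$-counting rook configurations and a formula of Frobenius}, J. Combin. Theory Ser. A \textbf{41} (1986), 246--275.

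\bibitem{GJW} J.~R. Goldman, J.~T. Joichi and D.~E. White, \emph{Rook theory III. Rook polynomials and the chromatic structure of graphs}, J. Combin. Theory Ser. B \textbf{25} (1978), 135--142.

\bibitem{GMRWW} S.~T. Griffin, A.~Mellit, M.~Romero, K.~Weigl and J.~J. Wen, \emph{A Macdonald expansion of the $q$-chromatic symmetric functions and the Stanley--Stembridge conjecture}, Proceedings of FPSAC 2026, Art.~79.

\bibitem{GP} M.~Guay-Paquet, unpublished notes, as reported in \cite{CMP0,NT}.

\bibitem{HOY} J.~Haglund, J.~Oh and M.~Yoo, \emph{$\alpha$-chromatic symmetric functions}, arXiv:2407.06965.

\bibitem{HP} M.~Harada and M.~Precup, \emph{The cohomology of abelian Hessenberg varieties and the Stanley--Stembridge conjecture}, Algebr. Comb. \textbf{2} (2019).

\bibitem{Hi} T.~Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem{LS} S.~J. Lee and S.~K.~Y. Soh, \emph{Explicit formulas for $e$-positivity of chromatic quasisymmetric functions}, arXiv:2201.13080.

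\bibitem{LM} J.~B. Lewis and A.~H. Morales, \emph{Rook theory of the finite general linear group}, Exp. Math. \textbf{29} (2020).

\bibitem{NT} P.~Nadeau and V.~Tewari, \emph{Down-up algebras and chromatic symmetric functions}, S\'em. Lothar. Combin. \textbf{88} (2024), Art.~B88c; arXiv:2208.04175.

\bibitem{OA} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, 2026.

\bibitem{SW} J.~Shareshian and M.~L. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. \textbf{295} (2016), 497--551.

\bibitem{St} R.~P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. \textbf{111} (1995), 166--194.

\bibitem{StSt} R.~P. Stanley and J.~R. Stembridge, \emph{On immanants of Jacobi--Trudi matrices and permutations with restricted position}, J. Combin. Theory Ser. A \textbf{62} (1993), 261--279.

\end{thebibliography}

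\end{document}
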